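\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\proof}{\noindent{\bf Proof. }}
\newcommand{\qed}{\hfill$\Box$\medskip}

\newtheorem{theorem}{THEOREM}[section]
\newtheorem{lemma}[theorem]{LEMMA}
\newtheorem{proposition}[theorem]{PROPOSITION}
\newtheorem{corollary}[theorem]{COROLLARY}
\newtheorem{algorithm}[theorem]{ALGORITHM}

\begin{document}

\title{Generic Splines of Maximal Smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An old problem in approximation theory asks for the dimension of the space of $C^r$ piecewise polynomials of a given degree on a generic triangulation of a polygon. For splines of maximal smoothness, those of degree $r+1$, Billera and Whiteley gave the answer when $r=1$. We give the answer for every $r\ge 2$, including the $C^2$ cubics, for all triangulations and more generally for all polygonal partitions. The dimension is a count on the graph, and can be computed by bipartite matching. The proof reduces the graph by deletions and contractions, each of which can be reversed while keeping the rows of the cofactor matrix independent.

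We also identify the edges across which a generic spline can change its polynomial, and show that they lie in a boundary layer of logarithmic depth. The same argument determines the generic rigidity of planar graphs with one rigid face in every dimension $d\ge 4$.
\end{abstract}

\section{Introduction}

Let $S^r_k(\Delta)$ be the space of $C^r$ piecewise polynomials of degree at most $k$ on a triangulated polygon $\Delta$. Finding its dimension is a central problem of multivariate approximation, going back to Strang \cite{strang}. The dimension can change when the vertices move, but it takes its smallest value at almost all positions. This {\it generic dimension} depends only on the graph, so it is natural to ask how to read it from the graph.

In high degree, the answer is the lower bound of Schumaker \cite{schumaker}. Hong \cite{hong} proved that this bound is always exact for $k\ge 3r+2$. Alfeld and Schumaker \cite{alfeld} proved that it is generically exact for $k=3r+1$, and a recent preprint of Wu and Deng \cite{wudeng1} removes their assumption of genericity. (For the question of when the bound is attained by $C^2$ splines, see \cite{wudeng2}.) For $r=1$, Billera \cite{billera}, using a result of Whiteley \cite{matrix}, confirmed Strang's conjectured generic dimension in all degrees $k\ge 2$.

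In this paper we treat the other end of the range, $k=r+1$. This is the first degree with splines that are not polynomials, and it is the bivariate counterpart of the classical splines of one variable. The generic dimension is the number of vertices when $r=0$, and three more than the number of boundary vertices when $r=1$. For $r\ge2$, Whiteley \cite{combinatorics} obtained certain generic dimensions. Exact formulas are also known for vertex stars \cite{schumaker}, for quasi-cross-cut partitions \cite{chuiwang}, and for triangulations with two adjacent interior vertices and no others \cite{dy}. DiPasquale and Yuan \cite{dy} describe generic formulas for $r\ge2$ and all $k\ge r+1$ as out of reach. We know of no earlier formula in degree $r+1$ which covers all triangulations, for any $r\geq 2$. Schumaker's bound can be far from the answer here (\S5.3).

We settle this degree completely. For a set $Y$ of interior vertices, let $e(Y)$ count the edges which join two vertices of $Y$, or join $Y$ to the boundary. Let $c$ count the interior edges with both ends on the boundary. We prove that, for every $r\ge2$ and generic positions of the vertices,
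$$
\dim S^r_{r+1}(\Delta)=\binom{r+3}{2}+c+\max_{Y}\bigl(e(Y)-(r+2)|Y|\bigr),
$$
where the empty set is allowed in the maximum (Theorem~\ref{thm:main}). The cells need not be triangles.

Our setting is Whiteley's analogy between splines and frameworks \cite{combinatorics,matroids}. Modulo polynomials, these splines are the row dependencies of a {\it cofactor matrix}, which resembles the rigidity matrix of a framework in dimension $d=r+2$ with its boundary pinned. For $d=3$, Clinch, Jackson and Tanigawa \cite{cjt} found the generic rank of the cofactor matrix of every graph. For $d\ge4$ no such description is known. We show that for a plane graph pinned along its outer face, the elementary count of rows against columns is exact. The proof has four steps:
\begin{enumerate}
\item[(i)] cut the graph along cycles, until no proper subset meets the count with equality (\S3.1);
\item[(ii)] use Euler's formula to locate a vertex of degree at most $d+2$ (\S3.2);
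\item[(iii)] delete this vertex, or contract it into a neighbour, keeping both planarity and the count (\S3.3);
\item[(iv)] reverse each operation at a special position where the rows remain independent (\S4.1).
\end{enumerate}

The reverse operations descend from the vertex additions and edge splits of rigidity theory \cite{taywhiteley,matroids}, and from Whiteley's vertex splitting \cite{vertexsplit}. Finbow-Singh and Whiteley \cite{fw} use the technique of contracting an interior vertex of a disc onto its boundary, and recovering it by a vertex split, for triangulated discs in $3$-space. The split we need also moves a boundary vertex that carries only one row of the matrix. Such a vertex acts like one of the linear constraints in \cite{cgjn,jnt}, where counts are shown to decide rigidity provided that every vertex has enough constraints of its own. In our graphs the boundary vertices may be shared, and most interior vertices may have no boundary neighbour.

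In Section~5 we locate the edges at which the splines break, and give examples. In Section~6 we apply the same theorem to frameworks in $d$-space.

\section{Vocabulary and Background}

\subsection{Disc graphs and the count}

A {\it disc graph} $G$ is a finite simple plane graph whose unbounded face is bounded by a cycle, the {\it rim}. We do not require $G$ to be connected. The vertices of the rim are the {\it pins}, and the other vertices are {\it free}. We write $B$ for the set of pins, $b=|B|$, and $X$ for the set of free vertices. The {\it free graph} is the subgraph induced by $X$.

A {\it bar} is an edge with at least one free end, and $E$ is the set of bars. A {\it chord} is an edge which joins two pins and is not on the rim, and $c$ is the number of chords. A pin is {\it private to $u$} if $u$ is its only free neighbour. For a cycle $C$ of $G$, the cycle together with everything inside it is a disc graph $G_C$ with rim $C$.

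For $Y\subseteq X$, let $E(Y)$ be the set of bars whose free ends all lie in $Y$, and let $e(Y)=|E(Y)|$. By Euler's formula, a disc graph with $n$ vertices and a rim of length $b$ has at most $3n-3-b$ edges. Applied to the subgraph induced by $Y\cup B$, this gives
\begin{equation}\label{eq:euler}
c+e(Y)\le 3|Y|+b-3 .
\end{equation}

Throughout the paper we fix an integer $d\ge4$. The {\it excess} of $G$ is
$$
\ex_d(G)=\max_{Y\subseteq X}\bigl(e(Y)-d|Y|\bigr).
$$
The empty set shows that $\ex_d(G)\ge0$. We call $G$ {\it sparse} if $\ex_d(G)=0$, that is, if $e(Y)\le d|Y|$ for all $Y\subseteq X$. Deleting bars or free vertices from a sparse disc graph leaves a sparse disc graph.

\subsection{Generic independence}

One matrix will serve for both splines and frameworks. Fix a map $\varphi:\R^m\to\R^d$ whose components are linearly independent homogeneous polynomials of a common degree $s\ge1$. The values of $\varphi$ then span $\R^d$. Our two examples are the {\it cofactor map}
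$$
\varphi(x,y)=(x^{d-1},x^{d-2}y,\ldots,y^{d-1}),\qquad m=2,
$$
and the identity map, with $m=d$.

A {\it configuration} $p$ assigns a point $p_v\in\R^m$ to each vertex $v$. It need not give a plane drawing. Let $\delta_v\in\R^X$ be the standard basis vector if $v$ is free, and let $\delta_v=0$ if $v$ is a pin. For any two vertices $u,v$, put
$$
\rho(uv)=\varphi(p_u-p_v)\otimes(\delta_u-\delta_v)\in\R^{d|X|}.
$$
This row has $\varphi(p_u-p_v)$ in the $d$ columns of $u$, and its negative in the $d$ columns of $v$. Pins have no columns. Interchanging $u$ and $v$ changes the row by at most a sign. The matrix $M(G,p)$ has one such row for each bar, and a {\it stress} is a linear dependence among its rows.

We call $G$ {\it independent} if the rows of $M(G,p)$ are independent for some $p$. A property holds for {\it generic} values of some parameters if it holds off the zero set of a nonzero polynomial. If a matrix with polynomial entries has independent rows for one value of the parameters, then it has independent rows for generic values. We can therefore meet finitely many such conditions at once, as soon as we can meet each of them separately.

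\subsection{Splines as stresses}

A {\it partition} $\Delta$ of a polygon is a straight-line plane drawing of a $2$-connected disc graph $G$. Its {\it cells} are the bounded faces. Every triangulation of a simple polygon is a partition. The space $S^r_k(\Delta)$ consists of the $C^r$ functions on the polygon which are polynomials of degree at most $k$ on each cell. Small motions of the vertices give partitions with the same plane graph, so every partition has generic ones arbitrarily close to it.

The following is the standard description by smoothing cofactors \cite{chuiwang,billera,combinatorics}. We include the short argument.

\begin{proposition}\label{prop:cofactor}
Let $\Delta$ be a partition with graph $G$ and vertex positions $p$. Let $d=r+2$, and let $\varphi$ be the cofactor map. A spline in $S^r_{r+1}(\Delta)$ is specified, freely and uniquely, by its polynomial on one cell, one scalar on each chord, and a stress of $M(G,p)$. In particular,
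$$
\dim S^r_{r+1}(\Delta)=\binom{r+3}{2}+c+|E|-\mathrm{rank}\,M(G,p).
$$
\end{proposition}

\proof Direct each interior edge $uv$ from $u$ to $v$, write $p_u=(x_u,y_u)$, and put
$$
\ell_{uv}=(y_u-y_v)(x-x_u)-(x_u-x_v)(y-y_u).
$$
Two polynomials of degree at most $r+1$ meet with $C^r$ smoothness along this edge exactly when the left one minus the right one is $\omega_{uv}\ell_{uv}^{r+1}$, for a scalar $\omega_{uv}$. The polygon is simply connected. Hence a choice of these jumps comes from polynomials on the cells exactly when the signed jumps sum to zero around each interior vertex. The polynomials are then determined by any one of them. They also agree to order $r$ at the vertices, since each jump vanishes to order $r+1$ along its edge.

The form $\ell_{uv}$ is unchanged if we replace $(x-x_u,y-y_u)$ by $(x-x_v,y-y_v)$. In coordinates centred at either end, the coefficients of $\ell_{uv}^{r+1}$ are therefore the entries of $\varphi(p_u-p_v)$, multiplied by fixed nonzero constants. The jump enters the sums at $u$ and at $v$ with opposite signs. So the conditions say exactly that the scalars on the bars form a stress. The scalars on the chords do not appear in them. \qed

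\section{Inductions to Reduce a Disc}

This section uses only planarity and the count. We show that a sparse disc graph can always be reduced to sparse disc graphs with fewer free vertices.

\subsection{Clearing the inside of a cycle}

A cycle $C$ is {\it clearable} if it encloses some, but not all, of the free vertices of $G$, and $G_C$ is sparse. A sparse disc graph is {\it prime} if its free graph is connected, with at least two vertices, and it has no clearable cycle.

\begin{lemma}\label{lem:prime}
If $G$ is prime, then:
\begin{enumerate}
\item[(i)] no $4$-cycle through a free vertex encloses a vertex;
\item[(ii)] $e(Y)\le d|Y|-1$ for every nonempty proper subset $Y$ of $X$.
\end{enumerate}
\end{lemma}

\proof (i) Let $C$ be a $4$-cycle. By (\ref{eq:euler}), a nonempty set $Y$ of free vertices of $G_C$ has at most $3|Y|+1\le d|Y|$ bars in $G_C$. So $G_C$ is sparse. If $C$ passed through a free vertex and enclosed a vertex, it would be clearable.

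(ii) Suppose that $e(Y)=d|Y|$, and let $H$ be the plane subgraph induced by $Y\cup B$. We first show that $H$ is $2$-connected.

If it is not, then $H-S$ is disconnected for some set $S$ of at most one vertex. The rim stays connected when $S$ is removed, so some component $Z$ of $H-S$ lies in $Y$. The edges of $H$ meeting $Z$ form a simple planar graph on at most $|Z|+1$ vertices, so there are at most $3|Z|$ of them. Hence
$$
e(Y\setminus Z)\ge d|Y|-3|Z|>d|Y\setminus Z|,
$$
which contradicts sparsity.

Every face of a $2$-connected plane graph is bounded by a cycle. A vertex of $X\setminus Y$ lies in a bounded face of $H$. Let $C$ be the cycle bounding that face. It encloses this vertex, and it encloses no vertex of $Y$. If $W$ is a set of vertices inside $C$, then the bars of $G_C$ with all their free ends in $W$ belong to $E(Y\cup W)\setminus E(Y)$. Their number is at most $d|Y\cup W|-d|Y|=d|W|$. So $C$ is clearable, a contradiction. \qed

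\subsection{Locating a vertex}

\begin{lemma}\label{lem:vertex}
A prime disc graph has a free vertex $u$, not a cut vertex of the free graph, such that either:
\begin{enumerate}
\item[(i)] $u$ has degree at most $d+1$; or
\item[(ii)] $u$ is adjacent to exactly three free vertices and exactly $d-1$ pins.
\end{enumerate}
\end{lemma}

\proof If the free graph has a cut vertex, let $L$ be an end block of it, and let $x_0$ be the cut vertex in $L$. Otherwise let $L$ be the whole free graph, and let $x_0$ be any of its vertices. A vertex of $L-x_0$ is not a cut vertex, and all its free neighbours lie in $L$.

We claim that some vertex $u$ of $L-x_0$ has at most three free neighbours, or has degree at most five in $G$. This is clear if $L$ is a single edge. Otherwise $L$ is $2$-connected. Let it have $n_0$ vertices on its outer cycle and $n_1$ vertices inside. The vertices inside are not adjacent to pins. If the claim fails then, apart from $x_0$, the outer vertices have degree at least four in $L$ and the inner vertices have degree at least six. Since $x_0$ has degree at least two in $L$, the degrees in $L$ sum to at least $4n_0+6n_1-4$. By Euler's formula they sum to at most
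$$
2\bigl(3(n_0+n_1)-3-n_0\bigr)=4n_0+6n_1-6.
$$
This proves the claim.

By Lemma~\ref{lem:prime}(ii), applied to $\{u\}$, the vertex $u$ is adjacent to at most $d-1$ pins. Since $5\le d+1$, one of (i) and (ii) holds. \qed

\subsection{Contracting the vertex}

Let $u$ be a free vertex and $t$ a neighbour of $u$. Let $W$ be a set of free neighbours of $u$, none equal or adjacent to $t$. To {\it contract $u$ into $t$, keeping $W$}, we delete all edges at $u$ except those to $W\cup\{t\}$, and then shrink the edge $ut$ to the point $t$. The result is
$$
G'=G-u+\{wt:w\in W\}.
$$
It is a simple plane graph with the same rim, so it is a disc graph with one free vertex fewer. We need to choose $t$ and $W$ so that it is sparse.

\begin{lemma}\label{lem:one}
Let $G$ be prime, and let $u$ be a free vertex of degree $d+1$. Then $u$ can be contracted into a neighbour, keeping one vertex, so that $G'$ is sparse.
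\end{lemma}

\proof By Lemma~\ref{lem:prime}(ii), $u$ is adjacent to at most $d-1$ pins, so it has two free neighbours $w,w'$. It has at least three further neighbours, since $d\ge4$. If $w$ and $w'$ were both adjacent to all of these, $G$ would contain $K_{3,3}$. So we may assume that $w$ is not adjacent to some other neighbour $t$ of $u$.

Contract $u$ into $t$, keeping $w$. This adds a single bar to $G-u$. Every nonempty $Y\subseteq X\setminus\{u\}$ had $e(Y)\le d|Y|-1$, so $G'$ is sparse. \qed

\begin{lemma}\label{lem:two}
Let $G$ be prime, and let $u$ be as in case (ii) of Lemma~\ref{lem:vertex}. Then $u$ has a private pin $z$, and $u$ can be contracted into a pin $t\ne z$, keeping two vertices, so that $G'$ is sparse.
\end{lemma}

\proof Add a vertex $\infty$ outside the rim, joined to all the pins. The graph remains planar, and we view it on the sphere. The set $X\setminus\{u\}$ induces a connected graph. If three pins adjacent to $u$ had neighbours in this set, then contracting the set to one vertex would produce a $K_{3,3}$, with that vertex, $u$ and $\infty$ on one side. Since $u$ is adjacent to $d-1\ge3$ pins, one of them, $z$, is private to $u$. Let $a,a'$ be two of the others.

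Suppose that a free neighbour $w$ of $u$ is adjacent to both $a$ and $a'$. The paths $a\infty a'$, $aua'$ and $awa'$ divide the sphere into three regions. Another free neighbour $w'$ of $u$ lies in one of the two regions that have $u$ on their boundary. The connected set $X\setminus\{u\}$ avoids the cycle $a\infty a'u$, so $w'$ is on the same side of this cycle as $w$. Thus $w'$ lies in the region bounded by the $4$-cycle $aua'w$. This region does not contain $\infty$, so it is the inside of that cycle. This contradicts Lemma~\ref{lem:prime}(i).

So each of the three free neighbours of $u$ is adjacent to at most one of $a,a'$. We can therefore choose $t\in\{a,a'\}$, and label these neighbours $w_1,w_2,w_3$, so that neither $w_1$ nor $w_2$ is adjacent to $t$. Contract $u$ into $t$, keeping $w_1$ and $w_2$.

Let $Y\subseteq X\setminus\{u\}$ be nonempty. Its count in $G'$ is $e(Y)+|Y\cap\{w_1,w_2\}|$, where $e$ is the count in $G$. If $Y$ contains at most one of $w_1,w_2$, this is at most $d|Y|$ by Lemma~\ref{lem:prime}(ii). Suppose that $Y$ contains both. If $w_3\in Y$, then
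$$
e(Y)+d+2=e(Y\cup\{u\})\le d|Y|+d .
$$
If $w_3\notin Y$, then $Y\cup\{u\}$ is a proper subset of $X$, and
$$
e(Y)+d+1=e(Y\cup\{u\})\le d|Y|+d-1 .
$$
In both cases $e(Y)+2\le d|Y|$, as required. \qed

\section{The Main Theorem}

We now return to the matrix, and show that independence passes back through each of these reductions.

\subsection{Filling and splitting}

\begin{lemma}[Filling]\label{lem:fill}
Let $Z$ be a set of free vertices of a disc graph $G$, with $G-Z$ independent. Then $G$ is independent in each of the following cases:
\begin{enumerate}
\item[(a)] $Z$ is a single vertex of degree at most $d$;
\item[(b)] $Z$ is the set of vertices inside a cycle $C$, and $G_C$ is independent;
\item[(c)] no bar joins $Z$ to $X\setminus Z$, and $G-(X\setminus Z)$ is independent.
\end{enumerate}
\end{lemma}

\proof Let $N$ be the submatrix of $M(G,p)$ formed by the rows of the bars meeting $Z$ and the columns of $Z$. All other rows vanish in these columns. So $M(G,p)$ is block triangular, with diagonal blocks $N$ and $M(G-Z,p)$. It is enough to show that $N$ has independent rows for some $p$.

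In (a), with $Z=\{u\}$, the rows of $N$ are the vectors $\varphi(p_u-p_x)$ for the neighbours $x$ of $u$. These can be made independent because the values of $\varphi$ span $\R^d$. In (b) and (c), $N$ is the matrix of $G_C$ and of $G-(X\setminus Z)$, respectively. \qed

Case (a) of the next lemma is the usual edge split \cite{taywhiteley,matroids}. In case (b) we split a new vertex off a pin, and move the private pin along with it.

\begin{lemma}[Splitting]\label{lem:split}
Let $G'$ be obtained from a disc graph $G$ by contracting $u$ into $t$, keeping $W$. Suppose that either:
\begin{enumerate}
\item[(a)] $u$ has degree $d+1$ and $W=\{w_1\}$; or
\item[(b)] $u$ has degree $d+2$, $W=\{w_1,w_2\}$, $t$ is a pin, and $u$ has a private pin $z\ne t$.
\end{enumerate}
If $G'$ is independent, then $G$ is independent.
\end{lemma}

\proof We consider the configurations with
$$
p_u=p_t+\varepsilon(p_{w_1}-p_t),\qquad\mbox{and in case (b)}\qquad p_z=2p_u-p_{w_2}.
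$$
The parameters are the number $\varepsilon$ and the positions of all the other vertices. We impose two conditions:
\begin{enumerate}
\item[(1)] the $d$ vectors $\varphi(p_u-p_x)$, for the neighbours $x\notin W$ of $u$, are independent;
\item[(2)] the rows of $G-u$, together with $\rho(w_1t)$ and, in case (b), $\rho(w_2z)$, are independent.
\end{enumerate}

To meet (1), take $\varepsilon=1/2$. The difference $p_u-p_t=\varepsilon(p_{w_1}-p_t)$ can be given any value by the choice of $p_{w_1}$. In case (b), the difference $p_u-p_z=p_{w_2}-p_u$ can then be given any value by the choice of $p_{w_2}$. Each remaining difference $p_u-p_x$ can be given any value by the choice of $p_x$. Since the values of $\varphi$ span $\R^d$, condition (1) can be met.

In case (a), condition (2) is the independence of $G'$. In case (b), the position $p_z$ appears in no row of $G'$, because $z$ is private to $u$ and $z\neq t$. Moreover,
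$$
\rho(w_2z)=2^s\varphi(p_{w_2}-p_u)\otimes\delta_{w_2}.
$$
At $\varepsilon=0$ this equals $2^s\rho(w_2t)$, because $t$ is a pin. So at $\varepsilon=0$ the rows in (2) are, up to scale, the rows of $G'$, and condition (2) can be met.

Both conditions therefore hold for generic parameters, and we may take $\varepsilon\ne0,1$. Since $\varphi$ is homogeneous,
$$
\rho(w_1t)=(1-\varepsilon)^{-s}\rho(w_1u)+\varepsilon^{-s}\rho(ut),
$$
and in case (b),
$$
\rho(w_2z)=2^s\bigl(\rho(w_2u)+\rho(uz)\bigr).
$$
Invertible row operations on $M(G,p)$ thus replace $\rho(w_1u)$ by $\rho(w_1t)$, and in case (b) replace $\rho(w_2u)$ by $\rho(w_2z)$. After this, only the $d$ rows $\rho(ux)$ with $x\notin W$ have entries in the columns of $u$. By (1) these entries form an invertible block. The other rows are independent by (2). Hence all the rows are independent. \qed

\subsection{The reduction sequence}

\begin{theorem}[Independence of Disc Graphs]\label{thm:indep}
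Let $d\ge4$, and let $\varphi$ be as in \S2.2. A disc graph is independent if and only if it is sparse.
\end{theorem}

\proof The rows of $E(Y)$ vanish outside the $d|Y|$ columns of $Y$. So an independent graph is sparse.

For the converse we use induction on $|X|$. If $X$ is empty, there are no rows. Let $G$ be sparse with $X\ne\emptyset$, and apply the first of the following steps that is available. Each smaller graph that appears is a sparse disc graph with fewer free vertices, and so is independent.

\medskip
\noindent{\bf Step 1}: If a free vertex has degree at most $d$, delete it and apply Lemma~\ref{lem:fill}(a). This covers the case $|X|=1$.

\medskip
\noindent{\bf Step 2}: If the free graph is disconnected, apply Lemma~\ref{lem:fill}(c) to one of its components.

\medskip
\noindent{\bf Step 3}: If there is a clearable cycle, apply Lemma~\ref{lem:fill}(b).

\medskip
\noindent{\bf Step 4}: Otherwise $G$ is prime, and every free vertex has degree at least $d+1$. Choose $u$ by Lemma~\ref{lem:vertex}. Contract it by Lemma~\ref{lem:one} or Lemma~\ref{lem:two}, and apply the corresponding case of Lemma~\ref{lem:split}. \qed

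\begin{corollary}\label{cor:rank}
For every disc graph $G$ and every configuration $p$, the space of stresses of $M(G,p)$ has dimension at least $\ex_d(G)$. Equality holds for generic $p$.
\end{corollary}

\proof For every $p$ and $Y$, the rows of $E(Y)$ have at least $e(Y)-d|Y|$ independent dependencies. This is the inequality.

Give each free vertex $d$ slots, and allow a bar to be matched to any slot at one of its free ends. For $F\subseteq E$, let $X(F)$ be the set of free ends of the bars in $F$. By the defect form of Hall's theorem \cite{lovasz}, a largest matching leaves exactly $\max_F\bigl(|F|-d|X(F)|\bigr)$ bars unmatched. This maximum is $\ex_d(G)$, since $F\subseteq E(X(F))$ and $X(E(Y))\subseteq Y$.

Delete the unmatched bars. The remaining bars of $E(Y)$ occupy distinct slots at $Y$, so the remaining disc graph is sparse. By Theorem~\ref{thm:indep}, the generic rank of $M(G,p)$ is at least $|E|-\ex_d(G)$. \qed

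\subsection{Main result}

Proposition~\ref{prop:cofactor} and Corollary~\ref{cor:rank}, for the cofactor map, combine to give the formula of the introduction.

\begin{theorem}[Generic Dimension]\label{thm:main}
Let $r\ge2$, and let $\Delta$ be a partition of a polygon, with $c$ chords and with set of interior vertices $X$. Then
$$
\dim S^r_{r+1}(\Delta)\ \ge\ \binom{r+3}{2}+c+\max_{Y\subseteq X}\bigl(e(Y)-(r+2)|Y|\bigr),
$$
and equality holds for generic positions of the vertices.
\end{theorem}

\noindent{\bf Remark.} For a triangulation, (\ref{eq:euler}) is an equality at $Y=X$. The right side above is then $b+|X|$ for $r=0$ and $b+3$ for $r=1$. These are the known generic dimensions \cite{billera,matrix}, so for triangulations the formula holds for all $r\ge0$.

\subsection{Computing the dimension}

The usual augmenting path method finds the matching in Corollary~\ref{cor:rank}. If each matched bar is directed away from the vertex whose slot it occupies, the method becomes a pebble game, as in \cite{pebble}.

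\begin{algorithm}\label{alg}
{\rm Keep a set of accepted bars, each directed away from a free end, with all outdegrees at most $d$. For each bar in turn, search for a directed path, possibly of length zero, from one of its free ends to a free vertex of outdegree less than $d$. If there is one, reverse the path and accept the bar, directed away from that end. Otherwise reject the bar.}
\end{algorithm}

This takes $O(|E|^2)$ steps and rejects exactly $\ex_d(G)$ bars. It also provides coordinates on the spline space.

\begin{corollary}\label{cor:basis}
Let $r\ge2$, $d=r+2$, and let $\Delta$ be a generic partition.
\begin{enumerate}
\item[(a)] A spline in $S^r_{r+1}(\Delta)$ is specified, freely and uniquely, by its polynomial on one cell and its jump scalars on the chords and the rejected bars.
\item[(b)] All these splines are polynomials if and only if there are no chords, and each bar can be directed away from a free end so that all outdegrees are at most $r+2$.
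\end{enumerate}
\end{corollary}

\proof By Theorem~\ref{thm:indep} and Corollary~\ref{cor:rank}, the rows of the accepted bars form a basis of the row space. So any scalars on the rejected bars extend to a unique stress. Now (a) follows from Proposition~\ref{prop:cofactor}. An orientation as in (b) exists exactly when all the bars can be matched, so (b) follows from (a). \qed

\section{Where the Splines Break}

We call a bar {\it active} if some spline in $S^r_{r+1}(\Delta)$ has different polynomials on its two sides. In this section $r\ge2$ and $d=r+2$.

\subsection{The core}

For all $Y,Y'\subseteq X$ we have $e(Y\cup Y')+e(Y\cap Y')\ge e(Y)+e(Y')$. Hence the sets which maximize $e(Y)-d|Y|$ are closed under intersection. We call the smallest of them the {\it core}, and denote it by $Y_0$.

\begin{proposition}\label{prop:core}
In a generic partition, the active bars are exactly the bars of $E(Y_0)$.
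\end{proposition}

\proof A bar is active when some stress is nonzero on it, that is, when deleting it lowers the dimension of the space of stresses. By Corollary~\ref{cor:rank}, this happens exactly when deleting it lowers the excess. That requires the bar to lie in $E(Y)$ for every maximizing set $Y$, and this is also sufficient. \qed

\subsection{The boundary layer}

The size of the core is controlled by the boundary alone, however many cells there are. The passage below, from a linear isoperimetric inequality to logarithmic depth, is a standard argument (see, for example, \cite{postle}).

\begin{theorem}[Boundary Layer]\label{thm:layer}
Let $\Delta$ be a generic partition with $b$ boundary vertices. If the core is not empty, it has at most $(b-4)/(r-1)$ vertices. Both ends of every active bar are within graph distance $\lceil\log_r b\rceil$ of the boundary.
\end{theorem}

\proof Let $H$ be the plane graph on $Y_0\cup B$ formed by the rim and $E(Y_0)$. Since $Y_0$ is the smallest maximizing set, every nonempty $Z\subseteq Y_0$ meets more than $d|Z|$ bars of $H$.

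Measure distance from the rim in $H$. For $i\geq 1$, let $Y_i$ be the set of vertices at distance greater than $i$. For $i\ge0$, let $N_i$ be the set of vertices at distance exactly $i$. Suppose that $Y_i\ne\emptyset$, where $i\geq 0$. The bars of $H$ meeting $Y_i$ form a simple plane graph $H_i$ on $Y_i\cup N_i$. If $|N_i|\le2$, it would have at most $3|Y_i|$ edges, which is too few. So $|N_i|\ge3$.

We can add a cycle through $N_i$ to make $H_i$ a disc graph with pins $N_i$. For $i=0$ this cycle is the rim. For $i\ge1$, the vertices at distance less than $i$ induce a connected graph, disjoint from $H_i$, in which every vertex of $N_i$ has a neighbour. Contract that graph to a point, and keep one edge from this point to each vertex of $N_i$. Draw the cycle alongside consecutive pairs of these edges, delete the point, and take the face it leaves as the outer face.

Now (\ref{eq:euler}) gives $d|Y_i|+1\le3|Y_i|+|N_i|-3$, that is,
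$$
(r-1)|Y_i|\le|N_i|-4 .
$$
For $i=0$ this is the bound on the core. For $i\ge1$ we have $|N_i|=|Y_{i-1}|-|Y_i|$, so $r|Y_i|<|Y_{i-1}|$. Thus a nonempty $Y_i$ satisfies $1\le|Y_i|<b/r^i$, and $Y_i$ is empty once $r^i\ge b$. The statement on active bars follows from Proposition~\ref{prop:core}. \qed

\subsection{Examples}

\subsubsection{Example}
Divide a regular hexagon of side $n$ into equilateral triangles of side one, and consider $C^2$ cubics, so that $d=4$. There are no chords. Each of the $3(2n-1)$ grid lines crossing the hexagon carries a truncated cubic, so the dimension is at least $10+3(2n-1)$.

Now perturb the vertices generically. The free vertices are the centre and $n-1$ concentric rings. Direct each of these rings cyclically, and direct all other bars outward. The corners of the rings have outdegree four, their other vertices have outdegree three, and the centre has outdegree six. So the excess is at most two.
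\begin{itemize}
\item For $n=1$ and $n=2$, the set $X$ gives $6-4=2$ and $30-28=2$. The generic dimension is $12$.
\item For $n\ge3$, reverse two edge-disjoint paths from the centre to distinct vertices of outdegree three in the second ring. The generic dimension is $10$, and only the cubic polynomials remain.
\end{itemize}
Schumaker's lower bound here is $10+|E|-4|X|=6+9n-3n^2$, which is exact only for $n\le2$. \qed

\subsubsection{Example}
Take a triangulation without chords whose free graph is a path on $n\ge2$ vertices. Let the two ends be adjacent to $d$ pins each, and the other free vertices to $d-1$ pins each. For a subpath $Y$, the value of $e(Y)-d|Y|$ is $-1$, $0$ or $1$, according as $Y$ contains neither end, one end or both ends.

So the excess is one, and the core is the whole path. Generically there is one spline, up to scale and the addition of polynomials, and it breaks across every bar. If any one free vertex has one pin fewer, the excess is zero and this spline disappears. Since $n$ is arbitrary, the maximum in Theorem~\ref{thm:main} cannot be restricted to sets whose connected components have bounded size. \qed

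\section{Frameworks with One Block in $d$-Space}

When $\varphi$ is the identity, $M(G,p)$ is the rigidity matrix of a bar and joint framework in $\R^d$ with its pins held fixed. Let $G$ be a disc graph with $b\ge d+1$. Form $\widehat G$ by replacing the rim edges and the chords with a {\it block}, that is, any graph on $B$ which is generically isostatic (minimally rigid) in $\R^d$.

In $3$-space, Cruickshank, Kitson and Power \cite{ckp} showed that counting decides when a triangulated sphere with one block and any number of holes is isostatic. Corollary~\ref{cor:rank} gives a corresponding result in all higher dimensions.

\begin{theorem}[One Block]\label{thm:block}
Let $d\ge4$. A generic framework on $\widehat G$ in $\R^d$ has a space of self-stresses of dimension $\ex_d(G)$, and has $d|X|-|E|+\ex_d(G)$ internal degrees of freedom. In particular, it is isostatic if and only if $G$ is sparse and $|E|=d|X|$.
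\end{theorem}

\proof The block is infinitesimally rigid and affinely spans $\R^d$. So every infinitesimal motion agrees on the block with a unique trivial motion. The motions modulo the trivial ones therefore form the kernel of $M(G,p)$. By Corollary~\ref{cor:rank}, this kernel has dimension $d|X|-|E|+\ex_d(G)$. The rigidity matrix of $\widehat G$ then has rank $db-\binom{d+1}{2}+|E|-\ex_d(G)$, and it has $db-\binom{d+1}{2}+|E|$ rows. \qed

The count is not sufficient without planarity. Join each vertex of a free triangle to the same $d-1$ pins. The $3d$ bars satisfy $e(Y)\le d|Y|$ for all $Y$. However, the triangle can rotate about the affine span of these pins, so the square matrix of these bars is singular.

\section{Further work}

\subsection{Higher degrees}

Theorem~\ref{thm:main} concerns degree $r+1$ only, and we make no claim about higher degrees. In degree $k$, each bar contributes $\binom{k-r+1}{2}$ rows, which vanish to different orders at its two ends. A count would have to record these orders. A split would have to pass some rows of a bar to a neighbour while keeping the others, and the collinear positions of Lemma~\ref{lem:split} do not do this. The first case to examine is $k=r+2$, which includes the $C^2$ quartics.

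\subsection{Polygons with holes}

If the polygon has holes, the jumps must also sum to zero around each hole. In the language of frameworks, each boundary component becomes a separate block. Lemmas~\ref{lem:vertex} and~\ref{lem:two} depend on all the pins lying on one face, and it remains to find a count for several blocks.

\subsection{Special positions}

The proof shows that the exceptional positions lie in a proper algebraic set, but it does not describe that set. The hexagonal grid shows that the dimension there can exceed the generic value by an arbitrary amount. It would be useful to have geometric conditions on a given partition which guarantee equality in Theorem~\ref{thm:main}.

\end{document}
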